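\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\reg}{^\times}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Simple ring C*-algebras and amenable division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the reduced C*-algebra of an arbitrary unital ring, with an arbitrary family of right ideals, is simple and when it is purely infinite and simple. We do the same for the full C*-algebra of every left Ore ring, in particular of every commutative ring. For domains and semiprime Goldie rings, we show that simplicity of the full algebra forces commutativity. This rests on a new theorem about division rings: if the multiplicative group is amenable, then the ring is a field.
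\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the paper \cite{Li} of Li. Extending constructions of Cuntz \cite{Cun2} and of Cuntz and Li \cite{CuLi}, it attaches a full and a reduced C*-algebra to every unital ring $R$ with a family $\cF$ of right ideals. Its main theorem decides when the full algebra is purely infinite and simple, provided that $R$ is commutative and satisfies two technical conditions.

The closest later work is that of Bruce and Li \cite{BrLi} on algebraic actions of semigroups, which covers reduced ring C*-algebras with $\cF=\emptyset$. They characterize topological freeness and minimality of an associated groupoid, and they prove that minimality implies pure infiniteness. Under mild assumptions, they show that the concrete algebra is the essential C*-algebra of this groupoid precisely when a certain group is amenable. This improves \cite{Li} for reduced algebras of commutative rings. It also shows that a torsion-free ring of finite rank whose additive group contains no copy of $\mathbb Q$ has a simple reduced algebra if and only if the unit group of $\mathbb Q\otimes R$ is amenable.

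For an Ore domain, the relevant group is the multiplicative group of the division ring of fractions. So a basic question remains:

\begin{center}
Can a noncommutative domain have a simple ring C*-algebra?
\end{center}

A negative answer would follow from Lichtman's conjecture \cite{Lic} that the multiplicative group of a noncommutative division ring contains a nonabelian free group. That conjecture is known for division rings of finite dimension over their centre \cite{Gon} and for those with uncountable centre \cite{Chi}, but it is open in general (see \cite[Section 2]{ChHa}).

We first remove the hypotheses from Li's theorem (Section \ref{general}). Theorem \ref{crit} gives necessary and sufficient conditions for the reduced algebra of every ring, and for the full algebra of every left Ore ring. Three of its four conditions come from \cite{BrLi}, and for exact actions with $\cF=\emptyset$ the reduced case is in substance due to Bruce and Li. What we add here is the treatment of all $\cF$, with no standing assumption, and of the full algebra.

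Our main step is Theorem \ref{div}: \emph{the multiplicative group of a noncommutative division ring is never amenable}. There is no restriction on the centre or the characteristic. The proof does not produce free subgroups. Instead, it uses invariant measures to construct valuation rings (Section \ref{division}).

Together, these results answer the question above. The full C*-algebra of a domain or a semiprime Goldie ring can be simple only if the ring is commutative (Theorem \ref{main}). For these rings, the commutativity assumption in \cite{Li} is therefore necessary. We close with examples and with the case which we leave open (Section \ref{examples}).

\section{The commutative case}

\subsection{Review}

Rings are unital and nonzero. As in \cite{Li}, $R\reg$ is the monoid of regular elements (those which are neither left nor right zero-divisors), and $P_R=R\rtimes R\reg$ acts on $R$ by $r\mapsto a+br$. Let $\cF$ be a family of right ideals, and let $\mathcal C(\cF)$ be the smallest $P_R$-invariant Boolean algebra of subsets of $R$ containing $\cF$.

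The full algebra $\fA_\cF[R]$ is the universal C*-algebra generated by projections $e_X$ ($X\in\mathcal C(\cF)$), unitaries $u^a$ ($a\in R$) and isometries $s_b$ ($b\in R\reg$), subject to the following relations. The map $X\mapsto e_X$ is a unital Boolean homomorphism, the map $p=(a,b)\mapsto v_p=u^as_b$ is multiplicative, and $v_pe_Xv_p^*=e_{pX}$.

On $\ell^2(R)$, with basis $(\xi_r)$, these relations are satisfied by the projections $E_X$ onto $\ell^2(X)$ and the operators $U^a\xi_r=\xi_{a+r}$ and $S_b\xi_r=\xi_{br}$. They generate the reduced algebra $\fA_{r,\cF}[R]$, and $\pi\colon\fA_\cF[R]\to\fA_{r,\cF}[R]$ denotes the canonical surjection. We omit $\cF$ if it is empty.

\begin{theorem*}[Li]
Let $R$ be commutative, with set of zero-divisors $Z$. Assume
\begin{align}
&\textstyle\bigcap_{b\in R\reg}bR=0,\label{t1}\\
&[bR:bR\cap I]=\infty\ \text{ for all $b\in R\reg$ and all ideals $I\subseteq Z$}.\label{t2}
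\end{align}
Then $\fA_\cF[R]$ is purely infinite and simple if and only if no $I\in\cF$ lies in $Z$.
\end{theorem*}

\subsection{Towards the general case}

Let $\cH$ be the inverse monoid of partial bijections of $R$ generated by the left multiplications by elements of $R\reg$ and by the maps $\id_I$, $I\in\cF$. Its elements are additive isomorphisms between right ideals. Let $\cL$ be the set of their domains. This is the smallest family which contains $\cF\cup\{R\}$ and is closed under finite intersections and under
\[
I\mapsto bI,\qquad I\mapsto (I:b)=\{r: br\in I\}\qquad(b\in R\reg).
\]
Two elements of $\cH$ have the same \emph{germ} if they agree on some $I\in\cL$. The germs $[\phi]$ form a group $\Gamma$. We consider four conditions:
\begin{itemize}
\item[(E)] $\bigcap_{I\in\cL}I=0$.
\item[(M)] Every $I\in\cL$ contains the range of some $\phi\in\cH$ whose domain has finite index in $R$.
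\item[(A)] $\Gamma$ is amenable.
\item[(F)] Distinct elements of $R\reg$ have distinct germs.
\end{itemize}
The first three correspond to exactness, minimality and amenability in \cite{BrLi}.

An \emph{affine map} is either the empty map or a partial bijection of the form $\theta(c+r)=a+\phi(r)$ with $\phi\in\cH$. Here $c$ may be taken to be any point of $\dom\theta$. Affine maps form an inverse monoid. Each of them gives a partial isometry $V_\theta\colon\xi_r\mapsto\xi_{\theta(r)}$. The sets in $\mathcal C(\cF)$ are Boolean combinations of cosets of members of $\cL$, so $\fA_{r,\cF}[R]$ is the closed linear span of the $V_\theta$.

\section{Arbitrary rings}\label{general}

We call $R$ \emph{left Ore} if it has a classical left ring of fractions.

\begin{theorem}\label{crit}
Let $R$ be a ring and $\cF$ a family of right ideals.
\begin{itemize}
\item[(a)] $\fA_{r,\cF}[R]$ is simple if and only if {\rm(E), (M)} and {\rm(A)} hold.
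\item[(b)] If $R$ is left Ore, then $\fA_\cF[R]$ is simple if and only if {\rm(E), (M), (A)} and {\rm(F)} hold.
\item[(c)] Suppose that one of the two algebras is simple. If $R$ has a regular element which is not a unit, that algebra is purely infinite. Otherwise it has a tracial state.
\end{itemize}
\end{theorem}

If the full algebra is simple, then $\pi$ is an isomorphism. So (c) only has to be proved for the reduced algebra.

\subsection{Preparations}

We use Neumann's lemma \cite{Neu}: if a group is a finite union of cosets of subgroups, then one of these subgroups has finite index.

Call an additive subgroup $H\subseteq R$ \emph{thin} if $[I:I\cap H]=\infty$ for all $I\in\cL$. Call a subset of $R$ thin if it is covered by finitely many cosets of thin subgroups. By Neumann's lemma, no coset of a member of $\cL$ is thin.

Preimages of thin sets under affine maps are thin. Indeed, if $H$ is a thin subgroup, $\phi\in\cH$, $I\in\cL$ and $I'=I\cap\dom\phi$, then
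\[
[I:I\cap\phi^{-1}H]\ge[\phi I':\phi I'\cap H]=\infty.
\]

\begin{lemma}\label{thin}
Assume {\rm(E)}. If $\phi,\psi\in\cH$ have different germs, then $H=\{r:\phi(r)=\psi(r)\}$ is thin.
\end{lemma}

\begin{proof}
Suppose that $[I:I\cap H]<\infty$ with $I\in\cL$. We may shrink $I$ so that it lies in both domains. Then $(\phi-\psi)(I)$ is finite, so by (E) some $J\in\cL$ meets it only in $0$. Hence $\phi=\psi$ on $I\cap\phi^{-1}J\cap\psi^{-1}J$.
\end{proof}

\begin{lemma}\label{frac}
Suppose that $R$ has a classical left or right ring of fractions $Q$.
\begin{itemize}
\item[(i)] Every $\phi\in\cH$ is a restriction of left multiplication by an element of $Q\reg$. The map $b\mapsto[b]$ extends to a surjective homomorphism $Q\reg\to\Gamma$, which is injective if and only if {\rm(F)} holds.
\item[(ii)] If $\fA_\cF[R]$ is simple, then {\rm(F)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (i) holds for the generators of $\cH$. The second holds because $Q\reg$ is the group of left or right fractions of $R\reg$.

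For (ii), let $\lambda$ be the regular representation of $Q\reg$. There is a representation $\sigma$ of $\fA_\cF[R]$ with
\[
e_X\mapsto E_X\otimes1,\qquad u^a\mapsto U^a\otimes1,\qquad s_b\mapsto S_b\otimes\lambda_b .
\]
Suppose that $b\ne c$ agree on $I=\dom\phi$. Let $w$ be a word in the generators and their adjoints which corresponds to $\phi$, and put $z=(s_b-s_c)w^*w$. Then $\pi(z)=0$, whereas $\sigma(z)=S_bE_I\otimes(\lambda_b-\lambda_c)\neq0$.
\end{proof}

\subsection{Three ideals}

\begin{proposition}\label{nec}
If $\fA=\fA_{r,\cF}[R]$ is simple, then {\rm(E), (M)} and {\rm(A)} hold.
\end{proposition}

\begin{proof}
(E). Put $N=\bigcap_{I\in\cL}I$. Every $\phi\in\cH$ restricts to an automorphism of $N$. Choose a net of unit vectors $\zeta_i\in\ell^2(N)$ which is asymptotically invariant under translations by $N$. Then
\[
\{a\in\fA:\|aV_\theta\zeta_i\|\to0\text{ for all affine }\theta\}
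\]
is a proper closed two-sided ideal, so it is zero. Let $n\in N$. The domain of an affine map $\theta$ either misses $N$ or contains it. In the second case $\theta=\theta(0)+\phi$ with $\phi\in\cH$, and $U^nV_\theta\zeta_i=V_\theta U^{\phi^{-1}(n)}\zeta_i$. Thus $1-U^n$ lies in our ideal, and $n=0$.

(M). Suppose that (M) fails for $I$. Then $\phi^{-1}I=\dom(\id_I\circ\phi)$ has infinite index for every $\phi\in\cH$. So each operator $V_\theta E_IV_{\theta'}$ is supported on a coset of a subgroup of infinite index. By Neumann's lemma, any finite linear combination of such operators annihilates some $\xi_r$. Therefore the closed ideal generated by $E_I$ is proper.

(A). Let $\fJ$ be the set of $a\in\fA$ such that $\{r:\|a\xi_r\|>\varepsilon\}$ is thin for every $\varepsilon>0$. This is a proper closed left ideal. It is two-sided because affine preimages of thin sets are thin.

Suppose that $\Gamma$ is not amenable. By Kesten's criterion, there are $\phi_1,\dots,\phi_d\in\cH$ such that the average of the elements $[\phi_i]^{\pm1}$ has norm $\rho<1$ in $C^*_r(\Gamma)$. Put $T=\frac1{2d}\sum_i(V_{\phi_i}+V_{\phi_i}^*)$. Then $\langle T^{2n}\xi_r,\xi_r\rangle$ is the proportion of words of length $2n$ in the $\phi_i^{\pm1}$ which fix $r$. By Lemma \ref{thin}, outside a thin set depending on $n$, only words with trivial germ contribute. There, the proportion is at most $\rho^{2n}$.

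Fix $\rho<\rho'<1$ and a continuous function $f\colon[-1,1]\to[0,1]$ with $f(1)=1$ and $f=0$ on $[-1,\rho']$. Since $f(t)^2\le(t/\rho')^{2n}$, we get $\|f(T)\xi_r\|\le(\rho/\rho')^n$ outside a thin set. So $f(T)\in\fJ$. But $T\xi_0=\xi_0$, and hence $f(T)\ne0$. This contradicts simplicity.
\end{proof}

\subsection{Compressions}

As in \cite{Cun1} and \cite{Li}, we compress a positive element by small projections. In our situation the compression has to be averaged over a F\o lner set.

\begin{lemma}\label{compress}
Assume {\rm(E)} and {\rm(A)}. For every nonzero positive $a\in\fA_{r,\cF}[R]$, there are $z\in\fA_{r,\cF}[R]$ and $J\in\cL$ with $z^*az=E_J$.
\end{lemma}

\begin{proof}
Some diagonal entry of $a$ is positive. After translating and scaling, we may assume $\langle a\xi_0,\xi_0\rangle=1$. Choose $x=\sum_kc_kV_{\theta_k}$ with $\|a-x\|<1/4$. Let $\Lambda$ be the set of indices $k$ with $\theta_k(0)=0$. Then $\theta_k\in\cH$ for $k\in\Lambda$, and $\sum_{k\in\Lambda}c_k=\langle x\xi_0,\xi_0\rangle$.

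There is $I_0\in\cL$ with $E_{I_0}V_{\theta_k}E_{I_0}=0$ for all $k\notin\Lambda$. Indeed, if $0\notin\dom\theta_k$, some member of $\cL$ misses $\dom\theta_k$. If $\theta_k=d+\phi$ with $d\neq0$, use (E) to choose $I'\in\cL$ with $d\notin I'$, and take $I'\cap\phi^{-1}I'$. Now intersect over $k$.

Let $\Phi\subseteq\Gamma$ be a finite set such that the numbers $t_k=|[\theta_k]\Phi\cap\Phi|/|\Phi|$ satisfy $\sum_{k\in\Lambda}|c_k|(1-t_k)<1/4$. Choose representatives $\phi_\gamma\in\cH$ for $\gamma\in\Phi$. Consider the finitely many maps $\phi_\gamma$ and $\theta_k\phi_\gamma$ with $k\in\Lambda$. Choose $I\in\cL$ so that all of them are defined on $I$, those with equal germs agree on $I$, and $\phi_\gamma I\subseteq I_0$ for all $\gamma$.

By Lemma \ref{thin}, there is $y\in I$ at which maps with different germs take different values. By (E), there is $J\in\cL$ inside $I$ such that maps with different germs send $y+J$ to disjoint sets. Put
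\[
e=E_{y+J},\qquad v=|\Phi|^{-1/2}\sum_{\gamma\in\Phi}V_{\phi_\gamma}e .
\]
Then $v^*v=e$. Moreover, $v^*V_{\theta_k}v$ equals $t_ke$ for $k\in\Lambda$ and $0$ for $k\notin\Lambda$. Hence $\|v^*av-e\|<3/4$, so that $v^*av$ is invertible in the corner given by $e$. With the inverse taken there, $z=v(v^*av)^{-1/2}U^y$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

(a). Necessity is Proposition \ref{nec}. Conversely, let $a$ and $J$ be as in Lemma \ref{compress}. By (M), there is $J_0\in\cL$ of finite index $n$ with $E_{J_0}\precsim E_J$. As $1$ is a sum of $n$ translates of $E_{J_0}$, the element $a$ is full.

(c). Let $b$ be regular but not a unit. Then $bR\ne R$, so $B=b^mR$ has index at least $n^2$ for large $m$. It follows that
\[
[B:B\cap J_0]\le n\le[J_0:B\cap J_0].
\]
Translating cosets of $B\cap J_0$, we get $1\sim E_B\precsim E_{J_0}\precsim E_J$. So $z^*az=1$ for some $z$. As $S_b$ is a proper isometry, the algebra is purely infinite.

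Now suppose that all regular elements are units. Let $\mu$ be a translation-invariant mean on $R$, and define a state by $\tau(a)=\mu(r\mapsto\langle a\xi_r,\xi_r\rangle)$. The fixed set of an affine map $\theta$ is empty or a coset, and $\tau(V_\theta)$ is accordingly $0$ or the reciprocal of its index. The map $\theta'$ carries the fixed set of $\theta\theta'$ onto that of $\theta'\theta$. It preserves the index, since it extends to an affine bijection of $R$. So $\tau$ is a trace.

(b). Necessity follows from (a) and Lemma \ref{frac}. Conversely, assume all four conditions. By (a), it suffices to prove that $\pi$ is injective. By Lemma \ref{frac}, the group $P_Q=Q\rtimes Q\reg$ is amenable, so the canonical trace $\tau$ on $C^*(P_Q)$ is faithful. The homomorphism
\[
\delta\colon\fA_\cF[R]\to\fA_\cF[R]\otimes C^*(P_Q),\qquad e_X\mapsto e_X\otimes1,\quad v_p\mapsto v_p\otimes p,
\]
is injective, because the trivial character gives a left inverse. Thus $\Theta=(\id\otimes\tau)\circ\delta$ is faithful.

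We have $P_Q=P_R^{-1}P_R$, so any two elements of $P_R$ have a common left multiple. If $p'p=q'q$, then $v_pv_q^*=v_{p'}^*e_{p'pR}v_{q'}$. Therefore the elements $v_p^*e_Xv_q$ span a dense $*$-subalgebra. The map $\Theta$ fixes those with $p=q$ and kills the others.

Let $x$ be in this span. Taking a common left multiple, we can write $\Theta(x)=v_p^*dv_p$, where $d$ is a linear combination of projections $e_X$ for disjoint nonempty sets $X\subseteq pR$. So $\pi(\Theta(x))$ is a diagonal operator, and its entries on some coset $r+I$ with $I\in\cL$ have modulus $\|\Theta(x)\|$.

For $p\ne q$, the set $\{r':pr'=qr'\}$ is thin by (F) and Lemma \ref{thin}. Choose $r'\in r+I$ outside the finitely many such sets which arise from $x$. Then
\[
\|\Theta(x)\|=|\langle\pi(x)\xi_{r'},\xi_{r'}\rangle|\le\|\pi(x)\|.
\]
By continuity, $\|\Theta(x)\|\le\|\pi(x)\|$ for all $x$. Since $\Theta$ is faithful, $\pi$ is injective. \qed

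\subsection{Commutative rings}

\begin{corollary}\label{comm}
Let $R$ be commutative, and let $\cF_0$ consist of the finite intersections of members of $\cF\cup\{R\}$. Then $\fA_{r,\cF}[R]$ is simple if and only if
\begin{itemize}
\item[(i)] $\bigcap_{b\in R\reg,\,I\in\cF_0}bI=0$, and
\item[(ii)] for each $I\in\cF$, there is $b\in R\reg$ with $[bR:bR\cap I]<\infty$.
\end{itemize}
The full algebra $\fA_\cF[R]$ is simple if and only if, in addition,
\begin{itemize}
\item[(iii)] $(b-c)I\ne0$ for all $I\in\cF_0$ and all distinct $b,c\in R\reg$.
\end{itemize}
\end{corollary}

\begin{proof}
The group $\Gamma$ is abelian. Since $(I:b)\supseteq I$, every member of $\cL$ contains some $bI$ with $I\in\cF_0$. So (E) is (i), and (F) is (iii).

Note that $[bR:bR\cap I]=[R:(I:b)]$. If (M) holds and $I\in\cF$, there are $b,c\in R\reg$ and an ideal $J_0$ of finite index with $bJ_0\subseteq cI\subseteq I$. This gives (ii). Conversely, if the ideals $(I_i:b_i)$ have finite index, then multiplication by $bb_1\cdots b_n$ maps their intersection into $b(I_1\cap\dots\cap I_n)$. So (ii) implies (M).
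\end{proof}

This contains Li's theorem. Condition \eqref{t1} gives (i) and a regular nonunit. Under \eqref{t2}, condition (ii) says that every $I\in\cF$ contains a regular element, and this implies (iii). Moreover, whenever every $I\in\cF$ contains a regular element, \eqref{t1} alone is necessary and sufficient for $\fA_\cF[R]$ to be purely infinite and simple.

\section{Division rings}\label{division}

We now turn to condition (A). This section is independent of the preceding ones.

\begin{theorem}\label{div}
If $D$ is a division ring and $D\reg$ is amenable, then $D$ is commutative.
\end{theorem}

The proof plays two propositions against each other. The first shows that amenability puts each single element into a proper valuation ring. The second shows that, in the noncommutative case, the same must then be true of each finite set. But a minimal counterexample has a finite subset for which this fails.

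\subsection{Preparations}

A \emph{valuation ring} of $D$ is a subring $\cO$ which contains $x$ or $x^{-1}$ for every $x\in D\reg$. (These are often called total valuation rings.) It is \emph{proper} if $\cO\ne D$, and \emph{invariant} if it is stable under conjugation by $D\reg$. The right $\cO$-submodules of $D$ form a chain. The nonunits of $\cO$ form a two-sided ideal
\[
\fm(\cO)=\{0\}\cup\{x\in D\reg:x^{-1}\notin\cO\}.
\]
The quotient $\cO/\fm(\cO)$ is a division ring, whose multiplicative group is a subquotient of $D\reg$.

We use three classical theorems.
\begin{itemize}
\item A division ring which is algebraic over a finite field is commutative (Jacobson, see \cite[\S13]{Lam1}).
\item A noncentral normal subgroup of $D\reg$ generates $D$ as a division ring (Cartan--Brauer--Hua, see \cite[\S13]{Lam1}).
\item A solvable normal subgroup of $D\reg$ is central (Scott \cite{Sco}).
\end{itemize}
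The last two have the following known consequence.

\begin{lemma}\label{scott}
The intersection of two noncentral normal subgroups $N,N'$ of $D\reg$ is noncentral.
\end{lemma}

\begin{proof}
Otherwise $[N,N']$ is central. By the three subgroups lemma, $[N,N]$ commutes with $N'$, and so it is central. Then $N$ is solvable, a contradiction.
\end{proof}

We also use the following standard fact. If $(F_n)$ is a F\o lner sequence in a countable abelian group $A$, then every subgroup $B$ has density $\lim|B\cap F_n|/|F_n|=1/[A:B]$.

\subsection{Constructing valuation rings}

\begin{proposition}\label{exist}
Let $D$ be a countable division ring with $D\reg$ amenable. Let $K\subseteq D$ be a subfield, and let $\mathfrak o$ be a discrete valuation ring with field of fractions $K$. Then $\mathfrak o$ lies in a proper valuation ring of $D$.
\end{proposition}

Let $\varpi$ be a uniformizer of $\mathfrak o$, and let $w$ be minus the valuation of $K$, so that $w(\varpi)=-1$. A \emph{norm} is a map $N\colon D\to\Z\cup\{-\infty\}$ which is finite on $D\reg$ and satisfies
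\[
N(x+y)\le\max(N(x),N(y)),\qquad N(xk)=N(x)+w(k)\quad(k\in K).
\]
Norms exist: choose a right $K$-basis of $D$ and take the maximum of $w$ over the coordinates. Every norm gives a total preorder $N(x)\le N(y)$ on $D$. Let $\Omega$ be the closure of the set of these preorders in $\{0,1\}^{D\times D}$. Thus, on each finite set, an element $\preceq_0$ of $\Omega$ agrees with the preorder of some norm.

An element $h\in D\reg$ acts on $\Omega$ by replacing the relation $x\preceq_0y$ with $hx\preceq_0hy$. By amenability, we can fix an ergodic invariant probability measure $\Pb$ on $\Omega$.

We define a coarser total preorder by
\[
x\preceq y\iff x\preceq_0yk\text{ for some }k\in K .
\]
Its law is invariant as well. We write $\prec$ for its strict part and $\asymp$ for its equivalence relation. The sets $M_c=\{x:x\preceq c\}$ form a chain of right $K$-subspaces, and $M_0=0$.

\begin{lemma}\label{nested}
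Almost surely, for all $c,g\in D\reg$, we have $M_cg\subseteq M_c$ or $M_cg^{-1}\subseteq M_c$.
\end{lemma}

\begin{proof}
For $h,\gamma\in D\reg$, call $h$ a \emph{valley} for $\gamma$ if $h\prec h\gamma$ and $h\prec h\gamma^{-1}$. By invariance, the probability $m(\gamma)$ of this event does not depend on $h$. Put $\varepsilon(\gamma)=\Pb(1+\gamma\prec1)$. We claim that
\begin{equation}\label{valley}
m(\gamma)\le2\varepsilon(\gamma).
\end{equation}
This is trivial if $\gamma=-1$. Otherwise, put $h=1+\gamma$, $A=\{\gamma\prec1\}$ and $B=\{\gamma\prec\gamma^2\}$. By invariance,
\[
\Pb(A\cap B)=m(\gamma),\qquad \Pb(h\not\asymp h\gamma)=\Pb(A)+\Pb(B).
\]
Outside $A\cup B$, we have $h\preceq\gamma$ and $h\gamma=\gamma+\gamma^2\preceq\gamma$. Outside a further event of probability at most $2\varepsilon(\gamma)$, we have $1\preceq h$ and $\gamma\preceq\gamma h=h\gamma$. The first of these gives $\gamma=h-1\preceq h$, so that $h\asymp\gamma\asymp h\gamma$. Therefore $\Pb(A)+\Pb(B)\le\Pb(A\cup B)+2\varepsilon(\gamma)$, which is \eqref{valley}.

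Fix $g$. The events $\{1+gt\prec1\}$, $t\in K\reg$, are pairwise disjoint. Indeed, if two of them occurred, the $K$-subspace $\{x:x\prec1\}$ would contain $g$, and then $1$. As $K$ is infinite, \eqref{valley} yields $\inf_tm(gt)=0$.

Now fix $a,b,c\in D\reg$, and consider the event
\[
a,b\in M_c,\qquad ag\notin M_c,\qquad bg^{-1}\notin M_c .
\]
Let $t\in K\reg$ and $\gamma=gt$. On this event, $a$ and $bt$ lie in $M_c$, while $a\gamma$ and $bt\gamma^{-1}$ do not. If neither $a$ nor $bt$ is a valley for $\gamma$, then $a\gamma^{-1}$ and $bt\gamma$ lie in $M_c$. In that case $d=a+bt$ lies in $M_c$, while $d\gamma$ and $d\gamma^{-1}$ do not. So $d$ is nonzero and is a valley.

Thus our event has probability at most $3m(gt)$ for every $t$, and it is null. There are only countably many choices of $a,b,c,g$.
\end{proof}

Suppose that, with positive probability, $M_c\ne D$ for some $c\ne0$. By Lemma \ref{nested}, we can choose such an $M_c$ for which $\{g:M_cg\subseteq M_c\}$ is a valuation ring. It is proper and contains $K$, so Proposition \ref{exist} holds in this case.

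From now on, assume that almost surely $M_c=D$ for all $c\ne0$. Then each $x\ne0$ lies between two powers of $\varpi$ with respect to $\preceq_0$. Comparing with norms on finite sets, we see that $x$ is equivalent to a unique power $\varpi^{-N(x)}$, and that $N$ is a norm. So we have a random norm $N$ with $N(1)=0$ such that, for every $h\in D\reg$,
\begin{equation}\label{stat}
x\mapsto N(hx)-N(h)\quad\text{has the same law as }N.
\end{equation}

\begin{lemma}\label{zeroone}
For $g\in D\reg$ and $\alpha\ge0$, the event $\sup_{n\ge0}(N(g^n)-\alpha n)<\infty$ has probability $0$ or $1$.
\end{lemma}

\begin{proof}
Let $q$ be this probability. We may assume that $g$ has infinite order. The random set
\[
W=\{h\in D:\sup\nolimits_{n\ge0}(N(hg^n)-\alpha n)<\infty\}
\]
is a right $\Z[g]$-submodule of $D$, and $\Pb(h\in W)=q$ for all $h\ne0$. If $D/W$ is finite, it is annihilated by some nonzero $f$ in the infinite ring $\Z[g]$, and then $W\supseteq Df=D$.

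The event $W=D$ is invariant. So either $q=1$, or $W$ almost surely has infinite index. In the latter case, averaging over a F\o lner sequence of $(D,+)$ gives $q=0$.
\end{proof}

\begin{lemma}\label{integrable}
For every $g\in D\reg$, the random variable $N(g)$ is integrable.
\end{lemma}

\begin{proof}
Let $j$ be so large that $\Pb(N(g)\ge j)<1/2$. Put $\gamma=g\varpi^j$, so that $N(\gamma)=N(g)-j$.

We first show that $N$ is almost surely bounded above on $A=\Z[\gamma]$. If not, then $\sup_{n\ge0}N(\gamma^n)=\infty$ almost surely, by Lemma \ref{zeroone}. Let $h=\sum_{i=0}^n\epsilon_i\gamma^i$, where the $\epsilon_i\in\{0,1\}$ are uniform and independent of each other and of $N$. Put $m_n=\max_{0\le i\le n}N(\gamma^i)$, so that $N(h)\le m_n$.

If $m_n>0$, the maximum is attained at some $i\ge1$. Switching $\epsilon_{i-1}$ changes $h\gamma$ by $\pm\gamma^i$. So for at least half of the choices we have $N(h\gamma)\ge m_n$, and in particular $h\neq0$. By \eqref{stat},
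\[
\Pb(N(\gamma)\ge0)\ge\tfrac12\Pb(m_n>0)\longrightarrow\tfrac12 .
\]
This contradicts the choice of $j$.

Next, fix a norm $N$ which is bounded above on $A$, and a F\o lner sequence $(F_n)$ in $(A,+)$. Put
\[
U=\{h\in A:N(h\gamma)>N(h)\},\quad V=\{h\in A\setminus\{0\}:N(h\gamma)=N(h)\}.
\]
We claim that the upper density of $U$ is at most twice the lower density of $V$. We may assume $U\ne\emptyset$. Write $A_\ell=\{h\in A:N(h)\le\ell\}$, and let $\ell$ be the largest integer with $A_\ell\gamma\nsubseteq A_\ell$. Then $U\subseteq A_\ell$, and $B=A_{\ell+1}$ satisfies $B\gamma\subseteq B$.

Both $A_\ell$ and $H=\{h\in B:h\gamma\in A_\ell\}$ are proper subgroups of $B$. So the density of $A_\ell$ is at most half that of $B$. Since $[B:A_\ell\cap H]\le[B:A_\ell][B:H]$, the density of $B\setminus(A_\ell\cup H)$ is at least a quarter of that of $B$. This last set lies in $V$, and the claim follows.

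By \eqref{stat}, each nonzero $h\in A$ lies in $U$ with probability $\Pb(N(\gamma)>0)$, and in $V$ with probability $\Pb(N(\gamma)=0)$. Taking expectations and using Fatou's lemma, we obtain
\[
\Pb(N(g)>j)\le2\,\Pb(N(g)=j)
\]
for all large $j$. Summing over $j$ shows that the positive part of $N(g)$ is integrable. So is the negative part, because $-N(g)$ has the same law as $N(g^{-1})$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{exist}]
Let $\lambda(g)$ be the expectation of $N(g)$. By \eqref{stat}, $\lambda\colon D\reg\to\mathbb R$ is a homomorphism, and it extends $w$. By Birkhoff's theorem, $N(g^n)/n$ converges almost surely to a random variable with expectation $\lambda(g)$.

Suppose that $\lambda(g)\le0$ and $g\ne-1$, and let $\alpha>0$. The event in Lemma \ref{zeroone} has positive probability, so it has probability $1$. Since
\[
N((1+g)^n)\le\max_{0\le i\le n}N(g^i),
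\]
we get $\lambda(1+g)\le\alpha$. Hence $\lambda(1+g)\le0$.

The set $\cO=\{0\}\cup\{g:\lambda(g)\le0\}$ is closed under multiplication and contains $\mathfrak o$. It contains $g$ or $g^{-1}$ for every $g\neq0$. It is closed under addition, since $a+b=a(1+a^{-1}b)$ and we may arrange $\lambda(b)\le\lambda(a)$. Finally, $\varpi^{-1}\notin\cO$.
\end{proof}

\subsection{From a finite set to a single element}

\begin{proposition}\label{single}
Let $D$ be a countable noncommutative division ring with $D\reg$ amenable. If some finite set $\Sigma\subseteq D$ lies in no proper valuation ring, then some single element of $D$ lies in no proper valuation ring.
\end{proposition}

Let $X$ be the set of proper valuation rings of $D$. We may assume $X\ne\emptyset$. As $X$ consists of the valuation rings which do not contain $\Sigma$, it is closed in $\{0,1\}^D$. So it is a compact metrizable space, on which $D\reg$ acts by conjugation. The invariant members of $X$ form a closed subset $X_0$.

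Let $\cO\in X$. A \emph{cut} for $\cO$ is a right $\cO$-submodule $C$ with $0\ne C\ne D$. Because the submodules form a chain,
\[
\cO_C=\{g\in D:gC\subseteq C\}
\]
is again a member of $X$. We put $\widehat\cO=\bigcup_C\cO_C$, where $C$ runs over all cuts.

Call $\cO$ \emph{recurrent} if, for every $g\in D\reg$, each neighbourhood of $\cO$ contains $g^n\cO g^{-n}$ for infinitely many $n>0$. Members of $X_0$ are recurrent. By amenability and Poincar\'e recurrence, every nonempty closed invariant subset of $X$ contains a recurrent point. This use of recurrence is borrowed from Witte Morris's work on left-orderable amenable groups \cite{Mor}.

\begin{lemma}\label{hat}
If $\cO\in X$ is recurrent, then $\cO\subseteq\widehat\cO$ and $\widehat\cO\in X_0$.
\end{lemma}

\begin{proof}
The set $\widehat\cO$ contains $\cO$, and it is stable under conjugation because $h\cO_Ch^{-1}=\cO_{hC}$. It suffices to show that every finite set $T\subseteq\widehat\cO$ lies in a single $\cO_C$. For then $\widehat\cO$ is a ring, and it does not contain $\Sigma$.

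We may assume $T\nsubseteq\cO$. Choose $s\in T$ with $s\cO$ maximal. Then $s^{-1}T\subseteq\cO$, and the modules $s^n\cO$, $n\in\Z$, increase with $n$. By recurrence for $s$ and $s^{-1}$, we have $Ts^n\cO\subseteq s^{n+1}\cO$ for infinitely many positive and infinitely many negative $n$. So
\[
C_+=\bigcup_ns^n\cO\qquad\text{and}\qquad C_-=\bigcap_ns^n\cO
\]
are both stable under $T$.

Since $s\in\widehat\cO$, there is a cut $C$ with $sC\subseteq C$. If $\cO\subseteq C$, then $C_+\subseteq C$, and $C_+$ is a cut. If $C\subseteq\cO$, then $C\subseteq C_-$, and $C_-$ is a cut.
\end{proof}

\begin{lemma}\label{big}
There is a finite set $\Sigma'\subseteq D\reg$ which lies in no member of $X$ and is disjoint from every recurrent member of $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{hat}, $X_0\neq\emptyset$. For $\cO\in X_0$, the ideal $\fm(\cO)$ contains a noncentral element. Indeed, it is nonzero, $\cO$ is noncommutative, and a nonzero central element times a noncentral one is noncentral.

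For fixed $y\neq0$, the condition $y\in\fm(\cO)$ is open. By compactness, there are noncentral $y_1,\dots,y_k$ such that each $\fm(\cO)$ with $\cO\in X_0$ contains some $y_i$. Let $N_i$ be the normal closure of $1+y_i$ in $D\reg$. For each $\cO\in X_0$, the normal subgroup $1+\fm(\cO)$ contains some $N_i$. By Lemma \ref{scott}, there is $x\ne1$ in $\bigcap_iN_i$. Then $u=(x-1)^{-1}$ lies in no member of $X_0$.

Let $\cO\in X_0$. The increasing union $\bigcup_{n\ge0}u^n\cO$ is stable under $u$. By Lemma \ref{hat}, $u\notin\widehat\cO$, so this union is not a cut and must equal $D$. By compactness again, there is one $n\geq0$ with $\Sigma\subseteq u^n\cO$ for all $\cO\in X_0$. Put
\[
\Sigma'=\{u\}\cup\{u^{n+1}+s:s\in\Sigma\}.
\]
The ring generated by $\Sigma'$ contains $\Sigma$, so $\Sigma'$ lies in no member of $X$.

If $u^{n+1}+s\in\cO$ with $\cO\in X_0$, then $u^{n+1}\in u^n\cO$, which contradicts $u\notin\cO$. Thus $\Sigma'$ is disjoint from every member of $X_0$. By Lemma \ref{hat}, it is disjoint from every recurrent ring.
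\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Let $\cW$ be the multiplicative monoid generated by $\Sigma'$. Call $h\in D\reg$ a \emph{barrier} for $\cO\in X$ if $\Sigma'\cap h\cO h^{-1}=\emptyset$. In this case $sh\cO\supseteq h\cO$ for all $s\in\Sigma'$, and so
\begin{equation}\label{barrier}
wh\cO\supseteq h\cO\qquad\text{for all }w\in\cW.
\end{equation}

Fix $\cO\in X$. For $x\in D\reg$, put $Y_x=\{h\cO h^{-1}:h\cO\supseteq x\cO\}$. These nonempty sets form a chain, and $gY_xg^{-1}=Y_{gx}$. So $\bigcap_x\overline{Y_x}$ is nonempty, closed and invariant. It contains a recurrent point, which is disjoint from $\Sigma'$ by Lemma \ref{big}. Being disjoint from $\Sigma'$ is an open condition, so every $Y_x$ contains a ring disjoint from $\Sigma'$.

Taking $x\notin\cO$, we find a barrier $h_+\notin\cO$. The same argument, applied to the sets $\{h\cO h^{-1}:h\cO\subseteq x\cO\}$, gives a barrier $h_-\in\cO$.

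The nonzero submodule $\bigcup_{w\in\cW}wh_-\cO$ is stable under $\Sigma'$. It cannot be a cut, because $\Sigma'$ lies in no member of $X$. So it equals $D$, and $h_+\in wh_-\cO$ for some $w\in\cW$.

The conditions just obtained on $h_+$, $h_-$ and $w$ involve only finitely many elements of $D$. Hence they hold for all $\cO'$ in a neighbourhood of $\cO$. For such $\cO'$ and all $w',w''\in\cW$, \eqref{barrier} gives
\[
w''ww'\cO'\supseteq w''ww'h_-\cO'\supseteq w''wh_-\cO'\supseteq w''h_+\cO'\supseteq h_+\cO' .
\]
As $h_+\notin\cO'$, it follows that $w''ww'\notin\cO'$.

Cover $X$ by finitely many such neighbourhoods, with associated elements $w_1,\dots,w_m$. Then $w_1\cdots w_m$ lies in no member of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{div}}

Suppose that $D\reg$ is amenable and that $c=ab-ba\ne0$ for some $a,b\in D$. Passing to the division ring generated by $a$ and $b$, we may assume that $D$ is countable.

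The intersection of a chain of valuation rings is a valuation ring. By Zorn's lemma, there is a minimal valuation ring $\cO$, possibly $D$ itself, containing $\{a,b,c^{-1}\}$. The division ring $\bar D=\cO/\fm(\cO)$ is countable, and $\bar D\reg$ is amenable. It is noncommutative, because $c$ is a unit of $\cO$.

The preimage in $\cO$ of a valuation ring of $\bar D$ is a valuation ring of $D$. By minimality, the image of $\{a,b,c^{-1}\}$ lies in no proper valuation ring of $\bar D$. Proposition \ref{single} now gives $g\in\bar D$ which lies in no proper valuation ring.

On the other hand, let $y\in\bar D$ be an element which is not algebraic over a finite field. The subfield generated by $y$ is a number field or a rational function field over the prime field. In either case, it is the field of fractions of a discrete valuation ring containing $y$. By Proposition \ref{exist}, $y$ lies in a proper valuation ring of $\bar D$.

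Such elements $y$ exist by Jacobson's theorem, so $\bar D$ has a proper valuation ring. Every other element of $\bar D$ is zero or a root of unity, and therefore lies in every valuation ring. This contradicts the existence of $g$. \qed

\section{Domains and Goldie rings}

By Goldie's theorem \cite[\S11]{Lam2}, a semiprime left (right) Goldie ring has a semisimple Artinian classical left (right) ring of fractions. This class contains all semiprime left or right Noetherian rings.

\begin{theorem}\label{main}
Let $R$ be a domain, or a semiprime left or right Goldie ring, and let $\cF$ be any family of right ideals. Then $\fA_\cF[R]$ is simple if and only if $R$ is commutative and satisfies {\rm(i)--(iii)} of Corollary \ref{comm}.

If $R$ has no nonzero finite ideal, then these conditions are also equivalent to simplicity of $\fA_{r,\cF}[R]$.
\end{theorem}

\begin{proof}
Assume that $\fA_\cF[R]$ is simple, or that $\fA_{r,\cF}[R]$ is simple and $R$ has no nonzero finite ideal. By Corollary \ref{comm}, it suffices to show that $R$ is commutative and satisfies (F). In both cases, (E), (M) and (A) hold.

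A finite domain is a field, and Lemma \ref{frac}(ii) applies to it. For an infinite domain, (M) gives $0\notin\cL$. So $bR\cap cR\ne0$ for all nonzero $b,c$, and $R$ is right Goldie. Thus we may assume that $R$ has a left or right ring of fractions $Q=\prod_iQ_i$, where the $Q_i$ are simple Artinian. Clearing denominators shows that $R\cap Q_i\ne0$ for all $i$.

We first prove (F). If the full algebra is simple, this is Lemma \ref{frac}(ii). Otherwise $R$ has no nonzero finite ideal, so every $Q_i$ is infinite. Suppose that $(b-c)I=0$ with $b,c\in R\reg$ and $I\in\cL$. By (M), $\gamma J_0\subseteq I$ for some $\gamma\in Q\reg$ and some right ideal $J_0$ of finite index. For $x=(b-c)\gamma$, the set $xR$ is then finite. Right multiplication by a regular element permutes it, so $xR=xQ$. But $Q$ has no nonzero finite right ideal. Hence $x=0$ and $b=c$.

By Lemma \ref{frac}(i), $Q\reg\cong\Gamma$ is amenable. Write $Q_i=M_n(D)$. By Theorem \ref{div}, $D$ is a field. It remains to exclude $n\ge2$.

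If $n\ge2$, then $D$ is algebraic over a finite field. For otherwise $Q_i\reg$ would contain $SL_2(\Z)$ or $SL_2(\mathbb F_p[t])$, and these are not amenable. So all units of $Q_i$ have finite order, and the projection $R\to Q_i$ is surjective. The nonzero set $R\cap Q_i$ is therefore an ideal of $Q_i$, and $Q_i$ is a direct factor of $R$.

If $Q_i$ is infinite, it lies in every right ideal of finite index in $R$. By (M), it then lies in every $I\in\cL$, contradicting (E). If $Q_i$ is finite, (E) gives $I\in\cL$ with $I\cap Q_i=0$, and so $Q_iI=0$. Then the nontrivial group $Q_i\reg\subseteq R\reg$ acts trivially on $I$, contradicting (F).
\end{proof}

\begin{corollary}
Let $R$ be an infinite domain, not assumed to be commutative, and let $\cF$ be a family of right ideals. The following are equivalent:
\begin{itemize}
\item[(a)] $\fA_{r,\cF}[R]$ is simple.
\item[(b)] $\fA_\cF[R]$ is purely infinite and simple.
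\item[(c)] $R$ is commutative, $R$ is not a field, and $0\notin\cF$.
\end{itemize}
\end{corollary}

\begin{proof}
For an infinite commutative domain, condition (ii) of Corollary \ref{comm} means $0\notin\cF$, and this implies (iii). Given $0\notin\cF$, condition (i) fails for a field. It holds otherwise, since $x\notin xbR$ whenever $x\neq0$ and $b$ is not a unit. Now apply Theorems \ref{main} and \ref{crit}(c).
\end{proof}

\section{Examples}\label{examples}

\subsection{$\Z\times\mathbb F_q$}

Let $R=\Z\times\mathbb F_q$ and $\cF=\{\Z\times0\}$. Conditions (i) and (ii) of Corollary \ref{comm} hold, and (iii) holds only for $q=2$. So the reduced algebra is purely infinite and simple for every $q$, while the full algebra is simple only for $q=2$. Note that $\Z\times0$ consists of zero-divisors. Thus the technical conditions in Li's theorem cannot just be deleted, and (F) cannot be omitted from Theorem \ref{crit}(b).

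\subsection{Orders in Artinian rings}

Let $R$ be a two-sided order in an Artinian ring $Q$ with radical $J$, and take $\cF=\emptyset$. By the right Ore condition, every member of $\cL$ contains a regular element. So (M) and (F) hold, (E) reduces to \eqref{t1}, and $\Gamma=Q\reg$. The group $1+J$ is nilpotent.

By Theorems \ref{crit} and \ref{div}, $\fA[R]$ is purely infinite and simple if and only if \eqref{t1} holds and each simple factor of $Q/J$ is a field or a matrix ring over an algebraic extension of a finite field. For instance, this applies to the upper triangular matrices over any commutative domain which is not a field. Hence semiprimeness is needed in Theorem \ref{main}.

\subsection{The remaining case}

For the reduced algebra, Theorem \ref{crit} covers all rings. For the full algebra of a ring which is neither left Ore nor covered by Theorem \ref{main}, we only know that (E), (M) and (A) are necessary for simplicity. We have not determined when $\pi$ is injective for such rings.

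\end{document}
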